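\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\tp}[1]{\prescript{t}{}{#1}}
\newcommand{\nm}[1]{\lVert#1\rVert}

\begin{document}

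\title[Linking numbers and mapping degrees]{Linking numbers, mapping degrees, and non-holomorphic Siegel modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christensen showed that generating series of linking numbers of geodesics in an arithmetic hyperbolic $3$-fold have explicit completions which transform as Siegel modular forms of genus $2$ and weight $2$. We give a short proof, in which each Fourier coefficient is the Gaussian average of the degree of a map to the plane. The method also improves the bound on the linking numbers from $\det(T)^{3/2+\varepsilon}$ to $\det(T)^{1/2+\varepsilon}$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%--------------------------------------------------------
\section{Introduction}

An arithmetic hyperbolic $3$-fold $M$ of simplest type contains infinitely many totally geodesic surfaces. Pairs of them cut out geodesic cycles, indexed by positive definite $2\times2$ matrices $T$. By a theorem of Kudla and Millson \cite{KM}, the intersection numbers of these cycles with a closed surface are the Fourier coefficients of a Siegel modular form. Christensen \cite{Chr1} found what happens when the surface has geodesic boundary. The intersection numbers become linking numbers, and their generating series becomes modular once an explicit non-holomorphic function, depending only on the boundary, is added. The purpose of this paper is to derive his theorem from elementary properties of the mapping degree and Poisson summation.

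Let $(V,Q)$ be a rational quadratic space of signature $(3,1)$, with bilinear form normalized by $(w,w)=2Q(w)$, and let $\HH$ be one sheet of the hyperboloid $Q=-1$ in $V_\R$. Then $M=\Gamma\backslash\HH$, where $\Gamma\subset\SO(V)$ is a torsion-free arithmetic group preserving $\HH$. For the introduction we also fix an even lattice $L\subset V$ of level $N$, and assume that $\Gamma$ preserves $L$ and acts trivially on its discriminant group. The basic example is $L=\Z[i]\oplus\Z^2$ with $Q=|x|^2+yz$, where $N=4$ and $\Gamma\subset\PSL_2(\Z[i])$.

\subsection{Hyperbolic geodesics}

A positive definite plane $U\subset V_\R$ determines the line $c_U=\HH\cap U^\perp$ and the geodesic $c(U):\Gamma_U\backslash c_U\to M$, where $\Gamma_U$ is the pointwise stabilizer of $U$. If $\Gamma_U\neq1$ this geodesic is closed, and once oriented it is called a \emph{hyperbolic geodesic}. A \emph{Seifert surface} is a smooth map $s:S\to M$ from a compact oriented surface whose restriction to $\partial S$ is a union of hyperbolic geodesics $c_1,\dots,c_r$. It need not be an immersion, and the $c_i$ may meet in $M$.

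For $X=(X_1,X_2)\in V^2$ put $Q(X)=\frac12((X_i,X_j))_{i,j}$. If this matrix is positive definite, the span of $X$ gives a geodesic $c(X)$, closed or not, whose normal bundle is framed by $X_1,X_2$. The linking number $\iota(X;s)$ is the signed number of intersections of $c(X)$ and $s$. An intersection on $\partial S$ counts one half, and a boundary component that runs along $c(X)$ contributes the winding number of $s$ relative to the framing; see Section~\ref{sec:link}. We write $\iota(T;s)$ for the sum of $\iota(X;s)$ over the $X\in\Gamma\backslash L^2$ with $Q(X)=T$.

\subsection{Main results}

For $\tau$ in the genus $2$ Siegel space $\mathfrak H$, put $v=\im\tau$ and $q^T=e^{2\pi i\tr(T\tau)}$. To a Seifert surface $s$ and to a hyperbolic geodesic $c=c(U)$ one attaches the series
\begin{align*}
 I(\tau;s)&=\sum_{T>0}\iota(T;s)\,q^T,\\
 G^*(\tau;c)&=\sum_{Y\in\Gamma_U\backslash L^2}\sigma(Y)\,
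 W\bigl(\tr(Q(Y')v),\,4|\det(Q(Y')v)|\bigr)\,q^{Q(Y)}.
\end{align*}
The second sum is restricted to those $Y$ whose projection $Y'$ to $U^\perp$ is a basis, $\sigma(Y)=\pm1$ is the orientation of that basis, and $W$ is the Bessel integral \eqref{eq:W}.

\begin{theorem}[Christensen]\label{thm:intro}
Both series converge absolutely, and $F(\tau)=I(\tau;s)+\sum_{i=1}^rG^*(\tau;c_i)$ satisfies
\[
 F\bigl((A\tau+B)(C\tau+D)^{-1}\bigr)=\det(C\tau+D)^2F(\tau)
\]
for every $(\begin{smallmatrix}A&B\\C&D\end{smallmatrix})\in\Sp_4(\Z)$ congruent to the identity modulo $N$.
\end{theorem}

We prove this in the general vector-valued form of \cite[\S3.2]{Chr1}; see Section~\ref{sec:main}.

\begin{remark}
The sequel \cite{Chr2} extends Theorem~\ref{thm:intro} to all odd dimensions, to totally real fields and to arbitrary genus. We do not treat these extensions. Analogues in genus $1$ are due to Bruinier, Funke, Imamo\u{g}lu and Li \cite{BFIL} and to Funke and Kudla \cite{FK}. Roehrig \cite{Roe} extended Zwegers' indefinite theta series \cite{Zwe} to higher genus.
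\end{remark}

It is also shown in \cite{Chr1} that $\iota(T;s)\ll\det(T)^{3/2+\varepsilon}$. Our convergence estimate gives the exponent $3/2$ by a trivial count of lattice points. Combined with a classical bound for ternary quadratic forms, it gives more.

\begin{theorem}\label{thm:introbound}
We have $|\iota(T;s)|\ll\det(T)^{1/2+\varepsilon}$ for each $\varepsilon>0$.
\end{theorem}

\subsection{Ideas of proof}

As in \cite{Chr1}, the function $F$ is the integral over $s$ of the Kudla--Millson theta form. We take from that paper the framing of $c(X)$, the unfolding to a cover $S_X$ of $S$, and the description of the Kudla--Millson form as the pullback of a Gaussian $\omega_v$ on $\R^2$, which rests on \cite{MQ,Bra}. The orbit of $X$ thus contributes $\int_{S_X}f_X^*\omega_v$, for a certain proper map $f_X:S_X\to\R^2$.

In \cite{Chr1,Chr2} such integrals are computed by replacing $v$ with $tv$ and applying a transgression equation. One must then analyze the limit $t\to\infty$, which is delicate where $c(X)$ meets the boundary. One must also prove that the remainder $G^*$ converges. This is done by a see-saw argument, which in \cite{Chr1} is followed by estimates for Bessel functions and for representation numbers in real quadratic fields.

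We keep $v$ fixed and change variables instead:
\[
 \int_{S_X}f_X^*\omega_v=\int_{\R^2}\deg(f_X,y)\,\omega_v .
\]
The degree is a step function of $y$. Since the boundary of $s$ is geodesic, it jumps only along lines through the origin and along branches of hyperbolas. Hence
\[
 \deg(f_X,\cdot)=\text{constant}+\text{odd function}+\sum\pm\mathbf 1_{\text{inside of a hyperbola}} .
\]
The constant is the linking number, the odd function integrates to zero, and the Gaussian masses inside the hyperbolas are the terms of $G^*$. This one identity covers every $X$ and every $s$, with no limit and no transversality assumption. Convergence comes from bounding the Gaussian mass of a set in terms of its distance from the origin.

Completing an indefinite theta series by averaging a step function against a Gaussian is a familiar idea in genus $1$ \cite{Zwe,ABMP,WR}. The use of a uniform majorant on a compact set is as in \cite{Kud,FK,Chr1}. No result of \cite{Chr1}, \cite{Chr2} or \cite{KM} is used in our proofs.

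%--------------------------------------------------------
\section{Geodesic linking numbers}

In this section we compute the contribution of a single orbit $\Gamma X\subset V^2$. The pair $X$ is arbitrary. Its orbit lies in a lattice because $\Gamma$ is arithmetic.

\subsection{The Gaussian}

Elements of $\R^2$ are rows, and $v[y]=yv\tp{y}$. For $Y\in V_\R^2$ define
\[
 u_Y:\HH\to\R^2,\quad u_Y(z)=((Y_1,z),(Y_2,z)),\qquad
 \omega_v=\det(v)^{1/2}e^{-\pi v[y]}\,dy_1\wedge dy_2 .
\]
Then $u_{\gamma Y}(\gamma z)=u_Y(z)$ for $\gamma\in\Gamma$. We also regard $\omega_v$ as a probability measure on $\R^2$. It is even, and it gives mass $e^{-\pi t}$ to the set $\{v[y]\ge t\}$.

Fix a Euclidean norm on $V_\R$ and put $\nm Y^2=\nm{Y_1}^2+\nm{Y_2}^2$. Let $K\subset\HH$ be compact. For $z\in\HH$ the quadratic form $2Q(w)+(w,z)^2$ is positive definite, as one sees from $V_\R=z^\perp\oplus\R z$. So there is $\kappa>0$, depending on $K$, with $\pi(2Q(w)+(w,z)^2)\ge2\kappa\nm w^2$ for all $z\in K$. Write $v=a\tp{a}$ with $a\in\GL_2^+(\R)$, and apply this to the two entries of $Ya$. We get
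\begin{equation}\label{eq:major}
 |q^{Q(Y)}|\,e^{-\pi v[u_Y(z)]}\le e^{-2\kappa\nm{Ya}^2},\qquad z\in K,\ Y\in V_\R^2 .
\end{equation}
All our estimates will be in terms of the convergent sum
\[
 E(X,a)=\sum_{Y\in\Gamma X}e^{-\kappa\nm{Ya}^2}.
\]

\subsection{The hyperbolas}\label{sec:hyp}

Let $c=c(U)$ be a hyperbolic geodesic. Parametrize $c_U$ in the positive direction by $z(\lambda)=e^\lambda n_++e^{-\lambda}n_-$, where $n_\pm\in U^\perp$ are isotropic and $(n_+,n_-)=-1$. The group $\Gamma_U$ acts by translations of $\lambda$. For $Y\in V^2$ we have
\begin{equation}\label{eq:curve}
 u_Y(z(\lambda))=e^\lambda p_++e^{-\lambda}p_-,\qquad p_\pm=((Y_1,n_\pm),(Y_2,n_\pm)).
\end{equation}
Put $\sigma(Y)=\sgn\det(p_-,p_+)$. It is nonzero exactly when the projection $Y'$ of $Y$ to $U^\perp$ is a basis, and it is $+1$ when $Y'$ is oriented like $(dz/d\lambda,z)$.

If $\sigma(Y)\ne0$, then \eqref{eq:curve} is one branch of a hyperbola centred at $0$. It bounds the convex region
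\[
 R(Y)=\{t^{1/2}u_Y(z):t>1,\ z\in c_U\},
\]
which does not contain $0$. If $\sigma(Y)=1$ the branch runs counterclockwise about $0$ and has $R(Y)$ on its right; if $\sigma(Y)=-1$ it has $R(Y)$ on its left. If $\sigma(Y)=0$ we put $R(Y)=\varnothing$. Both $\sigma(Y)$ and $R(Y)$ depend only on $\Gamma_UY$, and we define
\begin{equation}\label{eq:beta}
 \beta(X,v;c)=\sum_{Y\in\Gamma_U\backslash\Gamma X}\sigma(Y)\,\omega_v(R(Y)).
\end{equation}

\begin{lemma}\label{lem:beta}
If $K$ contains a fundamental segment for $\Gamma_U$ on $c_U$, then
\[
 |q^{Q(X)}|\sum_{Y\in\Gamma_U\backslash\Gamma X}\omega_v(R(Y))\le E(X,a).
\]
\end{lemma}
\begin{proof}
Suppose $\sigma(Y)\neq0$, and let $z\in c_U$ minimize $v[u_Y(z)]$. Then $\omega_v(R(Y))\le e^{-\pi v[u_Y(z)]}$. Choose the representative $Y$ of its $\Gamma_U$-orbit so that $z\in K$, and apply \eqref{eq:major}.
\end{proof}

\subsection{The map \texorpdfstring{$f_X$}{fX}}

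Fix a Seifert surface $s:S\to M$ with boundary components $c_i=c(U_i)$. Boundaries are always oriented so that the surface lies on the right, that is, with the inward normal first. This is the convention under which the signs agree with those of \cite{Chr1}. With the opposite one, $G^*$ and the winding numbers in \eqref{eq:count} enter with a minus sign.

Take $K$ so large that its image in $M$ contains $s(S)$ and that Lemma~\ref{lem:beta} applies to each $c_i$. Define
\[
 S_X=\Gamma\backslash\{(x,z,Y)\in S\times\HH\times\Gamma X: s(x)=\Gamma z\},\qquad f_X(x,z,Y)=u_Y(z),
\]
where $\Gamma$ acts on $z$ and $Y$ simultaneously. The surface $S_X$ is a covering space of $S$ and inherits its orientation. Choosing a lift $z\in K$ of $s(x)$ identifies the fibre over $x$ with $\Gamma X$.

\begin{lemma}\label{lem:f}
The map $f_X:S_X\to\R^2$ is proper. Moreover
\[
 |q^{Q(X)}|\int_{S_X}|f_X^*\omega_v|\ll E(X,a),\qquad
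 \int_{S_X}f_X^*\omega_v=\int_s\sum_{Y\in\Gamma X}u_Y^*\omega_v,
\]
with an implied constant independent of $X$ and $a$.
\end{lemma}
\begin{proof}
Every point of $S_X$ has a representative $(x,z,Y)$ with $z\in K$. Since $Q(Y)=Q(X)$, a bound on $u_Y(z)$ gives a bound on $Y$ by \eqref{eq:major}. This leaves finitely many $Y$, so $f_X$ is proper.

On $K$ the form $u_Y^*\omega_v=u_{Ya}^*\omega_1$ has pointwise norm $\ll\nm{Ya}^2e^{-\pi v[u_Y(z)]}$. After multiplication by $|q^{Q(X)}|$ this is $\ll e^{-\kappa\nm{Ya}^2}$, by \eqref{eq:major}. Summing over the fibres of $S_X\to S$ and integrating over the compact surface $S$ gives both formulas.
\end{proof}

The part of $\partial S_X$ above $c_i$ is $\Gamma_{U_i}\backslash(c_{U_i}\times\Gamma X)$. So the components of $\partial S_X$ are indexed by the pairs $(i,Y)$ with $Y\in\Gamma_{U_i}\backslash\Gamma X$, and on each of them $f_X$ is given by \eqref{eq:curve}. A nontrivial element of $\Gamma_{U_i}$ multiplies $p_+$ and $p_-$ by factors different from $1$. Hence the component is a circle if $p_+=p_-=0$, and a copy of $c_{U_i}$ otherwise. It cannot happen that exactly one of $p_\pm$ vanishes, because $f_X$ is proper. Each boundary curve of $f_X$ is therefore of one of four types:
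\begin{enumerate}[label=(\roman*)]
 \item a branch of a hyperbola, if $p_+$ and $p_-$ are independent;
 \item a line through $0$, traversed once, if $p_-$ is a negative multiple of $p_+\ne0$;
 \item a half-line missing $0$, traversed once in each direction, if $p_-$ is a positive multiple of $p_+\neq0$;
 \item a circle mapped to $0$, if $p_+=p_-=0$.
\end{enumerate}

\subsection{The main identity}

Let $f:\Sigma\to\R^2$ be a proper smooth map from an oriented surface with boundary. Its degree $\deg(f,y)$ is a locally constant function of $y\in\R^2\setminus f(\partial\Sigma)$. At a regular value it is the signed number of preimages, and it is unchanged by proper homotopies fixed on $\partial\Sigma$. We use two further standard facts.
\begin{enumerate}[label=(D\arabic*)]
 \item\label{D1} Along a path transverse to $f|_{\partial\Sigma}$, the degree increases by $1$ each time the path crosses a boundary curve from its left to its right, and decreases by $1$ at each opposite crossing. In particular, for compact $\Sigma$ the degree is minus the winding number of $f|_{\partial\Sigma}$ about $y$.
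 \item\label{D2} If $\omega$ is a $2$-form and $f^*\omega$ is absolutely integrable, then $\int_\Sigma f^*\omega=\int_{\R^2}\deg(f,y)\,\omega$.
\end{enumerate}
The first comes from counting the ends of the preimage of a generic path, which is a compact oriented $1$-manifold \cite[Ch.~3]{GP}. The second is the change of variables formula with multiplicities \cite[3.2.5]{Fed}.

Write $\sigma_i$ and $R_i$ for the signs and regions attached to $c_i$.

\begin{proposition}\label{prp:wall}
There are a constant $\iota(X;s)$ and a bounded odd function $h$ such that, for all $y\notin f_X(\partial S_X)$,
\begin{equation}\label{eq:wall}
 \deg(f_X,y)=\iota(X;s)+h(y)+\sum_{i=1}^r\ \sum_{Y\in\Gamma_{U_i}\backslash\Gamma X}\sigma_i(Y)\,\mathbf 1_{R_i(Y)}(y).
\end{equation}
The double sum is locally finite and vanishes near $0$.
\end{proposition}
\begin{proof}
By properness, a disc centred at $0$ meets only finitely many boundary curves. If it meets $R_i(Y)$, then it meets the hyperbola bounding $R_i(Y)$. This gives the last assertion, and shows that there are finitely many curves of type (ii). For each of these lines take the function equal to $\frac12$ on its right and to $-\frac12$ on its left, and let $h$ be the sum of these functions.

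By \ref{D1}, a curve of type (i) makes the degree jump exactly as $\sigma_i(Y)\mathbf 1_{R_i(Y)}$ does, and a curve of type (ii) exactly as its term in $h$ does. The crossings with a curve of type (iii) cancel in pairs, and a transverse path misses the curves of type (iv). So the degree minus $h$ minus the double sum takes the same value at both ends of any transverse path, and is therefore constant.
\end{proof}

\begin{corollary}\label{cor:main}
For every $X\in V^2$,
\begin{equation}\label{eq:main}
 \int_s\sum_{Y\in\Gamma X}u_Y^*\omega_v=\iota(X;s)+\sum_{i=1}^r\beta(X,v;c_i).
\end{equation}
Furthermore $|\iota(X;s)\,q^{Q(X)}|\ll E(X,a)$, uniformly in $X$ and $a$.
\end{corollary}
\begin{proof}
Integrate \eqref{eq:wall} against the even probability measure $\omega_v$. On the left use \ref{D2} and Lemma~\ref{lem:f}. On the right $h$ contributes nothing, and Lemma~\ref{lem:beta} allows termwise integration. The estimate follows from \eqref{eq:main} and the same two lemmas.
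\end{proof}

\subsection{The linking numbers \texorpdfstring{$\iota(X;s)$}{i(X;s)}}\label{sec:link}

We now check that the constant in \eqref{eq:wall} is the linking number of \cite[\S2.3]{Chr1}. For small $y\ne0$ off the lines of type (ii), Proposition~\ref{prp:wall} gives
\begin{equation}\label{eq:push}
 \iota(X;s)=\tfrac12\bigl(\deg(f_X,y)+\deg(f_X,-y)\bigr).
\end{equation}
When $Q(X)$ is positive definite, this says that we push $c(X)$ off itself along the framing in two opposite directions, and average the two intersection numbers with $s$.

Suppose that $Q(X)$ is positive definite. The zeros of $f_X$ are the intersection points of $s$ and $c(X)$, counted as pairs of points in their domains. On the normal bundle of $c(X)$, the differential $du_X$ has the positive definite matrix $2Q(X)$ in the frame $X_1,X_2$. So an intersection point $x$ is transverse exactly when $df_X$ is invertible at $x$, and its orientation number $\sgn(x)$ is then the sign of $\det df_X$.

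We say that $s$ is in \emph{general position} if it is an immersion along the circles of type (iv), and all other zeros of $f_X$ are transverse. This is implied by condition $(t)$ of \cite{Chr1}. On a circle $C$ of type (iv) the boundary of $s$ runs along $c(X)$, so the inward derivative of $f_X$ is nowhere zero. Its winding number $w(C)$ is the number of turns of $s$ about $c(X)$ relative to the framing.

\begin{proposition}\label{prp:link}
The number $\iota(X;s)$ is invariant under homotopies of $s$ fixed on $\partial S$, and it vanishes unless $Q(X)$ is positive definite. If $Q(X)$ is positive definite and $s$ is in general position, then
\begin{equation}\label{eq:count}
 \iota(X;s)=\sum_{x\notin\partial S_X}\sgn(x)+\frac12\sum_{x\in\partial S_X}\sgn(x)+\sum_Cw(C),
\end{equation}
where $x$ runs over the transverse zeros and $C$ over the circles of type \textup{(iv)}.
\end{proposition}
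\begin{proof}
A homotopy of $s$ fixed on $\partial S$ lifts to a homotopy of $f_X$ fixed on $\partial S_X$, which is proper by the proof of Lemma~\ref{lem:f}. It therefore preserves \eqref{eq:push}. If $X_1,X_2$ are dependent, the image of $f_X$ lies in a line and the degree is zero. If they are independent and $Q(X)$ is not positive definite, they do not both lie in any of the positive definite spaces $z^\perp$. Then the closed image of $f_X$ misses $0$, and \eqref{eq:push} again vanishes.

For \eqref{eq:count} we compute local contributions to \eqref{eq:push}. A neighbourhood of an interior transverse zero $x$ maps diffeomorphically onto a disc about $0$, and contributes $\sgn(x)$. A transverse zero $x$ on the boundary lies on a curve of type (ii), and has a neighbourhood mapping diffeomorphically onto a half-disc. This contains exactly one of $\pm y$, so the contribution is $\frac12\sgn(x)$. On a thin collar $C\times[0,\delta]$ of a circle of type (iv) we have $f_X(x,t)=t\,g(x,t)$, with $g$ continuous and nowhere zero. For small $y\neq0$, the loops $f_X(\cdot,0)$ and $f_X(\cdot,\delta)$ wind $0$ and $w(C)$ times about $y$. The second occurs in the boundary of the collar with reversed orientation, so the collar has degree $w(C)$ by \ref{D1}.

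These neighbourhoods contain no further zeros. As $f_X$ is proper, they are finite in number and contain $f_X^{-1}(\pm y)$ for small $y$. Taking them disjoint and adding gives \eqref{eq:count}.
\end{proof}

In \cite{Chr1} the linking number is defined as the right-hand side of \eqref{eq:count}, evaluated after a homotopy of $s$ which achieves condition $(t)$. So the two definitions agree for every $s$.

\subsection{An integral formula}\label{sec:int}

Next we compare \eqref{eq:beta} with the correction term of \cite{Chr1}, which is defined there by means of the $1$-form
\[
 \psi^0(Y)=u_Y^*\bigl(\tfrac12e^{-\pi|y|^2}(y_1\,dy_2-y_2\,dy_1)\bigr).
\]
With $K_0(x)=\int_0^\infty e^{-x\cosh\lambda}\,d\lambda$, put
\begin{equation}\label{eq:W}
 W(x_1,x_2)=\sqrt{x_2}\int_1^\infty e^{2\pi tx_1}K_0\Bigl(2\pi t\sqrt{x_1^2+x_2}\Bigr)\,dt,\qquad x_2>0 .
\end{equation}

\begin{lemma}\label{lem:int}
In the notation of Section~\ref{sec:hyp}, suppose that $\sigma(Y)\neq0$. Then
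\[
 \omega_v(R(Y))=\sigma(Y)\int_1^\infty\!\!\int_{c_U}\psi^0(Yat^{1/2})\,\frac{dt}t=W(x_1,x_2),
\]
where $x_1=\tr(Q(Y')v)$ and $x_2=4|\det(Q(Y')v)|$.
\end{lemma}
\begin{proof}
Use the coordinates $y=t^{1/2}(e^\lambda p_++e^{-\lambda}p_-)$ on $R(Y)$. In them we have $\omega_v=\frac{dt}t\wedge\psi^0(Yat^{1/2})$ and $dy_1\wedge dy_2=\det(p_-,p_+)\,dt\wedge d\lambda$, which gives the first equality. From $Q(Y')=-\frac12(\tp{p_+}p_-+\tp{p_-}p_+)$ we get
\[
 x_1=-p_+v\tp{p_-},\qquad x_2=\det(v)\det(p_-,p_+)^2=v[p_+]\,v[p_-]-x_1^2 .
\]
After a translation of $\lambda$, therefore, $v[y]=2t\bigl(\sqrt{x_1^2+x_2}\,\cosh2\lambda-x_1\bigr)$, and the measure $\omega_v$ is $\sqrt{x_2}\,e^{-\pi v[y]}\,dt\,d\lambda$. Integrating over $\lambda\in\R$ and $t>1$ gives \eqref{eq:W}.
\end{proof}

The restriction of $\psi^0(Yat^{1/2})$ to $c_U$ has the constant sign $\sigma(Y)$, and vanishes if $\sigma(Y)=0$. So Lemmas~\ref{lem:beta} and~\ref{lem:int} and Fubini's theorem give
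\begin{equation}\label{eq:betapsi}
 \beta(X,v;c)=\int_1^\infty\!\!\int_c\,\sum_{Y\in\Gamma X}\psi^0(Yat^{1/2})\,\frac{dt}t,
\end{equation}
with absolute convergence. This is the expression from which $G^*$ is built in \cite[\S3.2]{Chr1}.

\begin{remark}
Our $W$ is twice the function $W^*$ of \cite[\S2.5]{Chr1}, where an extra factor $\frac12$ appears in the evaluation of $\psi^0$ along the geodesic. This does not affect the general theorems there, which are stated in terms of \eqref{eq:betapsi}. As a check, $W(0,x_2)\to\frac14$ as $x_2\to0$, and $\frac14$ is the Gaussian mass of a quadrant.
\end{remark}

%--------------------------------------------------------
\section{Modular generating series}

It remains to sum \eqref{eq:main} over the orbits.

\subsection{Main theorems}\label{sec:main}

Let $\phi:V^2\to\C$ be bounded, $\Gamma$-invariant and supported on a lattice. For instance, $\phi$ may be the restriction of any $\Gamma$-invariant Schwartz--Bruhat function on $V(\mathbb A_f)^2$. For a Seifert surface $s$, and for any hyperbolic geodesic $c$, put
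\begin{align*}
 I(\tau,\phi;s)&=\sum_{X\in\Gamma\backslash V^2}\phi(X)\,\iota(X;s)\,q^{Q(X)}=\sum_{T>0}\iota(T,\phi;s)\,q^T,\\
 G^*(\tau,\phi;c)&=\sum_{X\in\Gamma\backslash V^2}\phi(X)\,\beta(X,v;c)\,q^{Q(X)} .
\end{align*}
By Sections~\ref{sec:link} and~\ref{sec:int}, these are the series of \cite{Chr1}.

\begin{theorem}\label{thm:conv}
Both series converge absolutely on $\mathfrak H$. For $G^*$ this remains true when $\beta$ is expanded by \eqref{eq:beta} or by \eqref{eq:betapsi}.
\end{theorem}

Now let $L\subset V$ be a lattice with $Q(L)\subset\Z$, with dual $L^\#$ and discriminant group $D_L=L^\#/L$. Assume that $\Gamma$ preserves $L$ and acts trivially on $D_L$. Write $e(x)=e^{2\pi ix}$ and $\langle X,Y\rangle=(X_1,Y_1)+(X_2,Y_2)$. The group $\Sp_4(\Z)$ is generated by $J=(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix})$ and the matrices $n(b)=(\begin{smallmatrix}1&b\\0&1\end{smallmatrix})$ with $b$ integral and symmetric. Its Weil representation $\rho_L$ on $\C[D_L^2]$ is given by
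\[
 \rho_L(n(b))\,\mathfrak e_\mu=e(\tr(bQ(\mu)))\,\mathfrak e_\mu,\qquad
 \rho_L(J)\,\mathfrak e_\mu=-\frac1{|D_L|}\sum_{\nu\in D_L^2}e(-\langle\mu,\nu\rangle)\,\mathfrak e_\nu .
\]
Let $I_L$ and $G_L^*$ be the $\C[D_L^2]$-valued series whose $\mu$th components are obtained by taking for $\phi$ the indicator function of $\mu+L^2$.

\begin{theorem}\label{thm:mod}
If $s$ has boundary $c_1,\dots,c_r$, then $F_L(\tau)=I_L(\tau;s)+\sum_iG^*_L(\tau;c_i)$ satisfies
\begin{equation}\label{eq:mod}
 F_L(g\tau)=\det(C\tau+D)^2\rho_L(g)F_L(\tau),\qquad g=\begin{pmatrix}A&B\\C&D\end{pmatrix}\in\Sp_4(\Z).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:bound}
For positive definite $T$ we have $|\iota(T,\phi;s)|\ll_{\phi,s,\varepsilon}\det(T)^{1/2+\varepsilon}$.
\end{theorem}

Since $L$ has even rank, $\rho_L$ is trivial on the principal congruence subgroup whose level is that of $L$. So Theorems~\ref{thm:intro} and~\ref{thm:introbound} follow by taking $\mu=0$ and using Lemma~\ref{lem:int}.

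\subsection{Proof of Theorem \ref{thm:conv}}

By Corollary~\ref{cor:main} and Lemma~\ref{lem:beta}, the terms coming from the orbit of $X$ have total absolute value $\ll E(X,a)$ in each case. The sum of $E(X,a)$ over the orbits in the support of $\phi$ is at most the sum of $e^{-\kappa\nm{Ya}^2}$ over a lattice, which is finite. \qed

\subsection{Proof of Theorem \ref{thm:mod}}

Consider the $\C[D_L^2]$-valued $2$-form $\Theta(\tau)$ on $M$ with components
\[
 \Theta(\tau)_\mu=\sum_{X\in\mu+L^2}q^{Q(X)}\,u_X^*\omega_v .
\]
The series converges absolutely and locally uniformly on $\HH$, by the estimate in the proof of Lemma~\ref{lem:f}. Summing \eqref{eq:main} over orbits gives $F_L(\tau)=\int_s\Theta(\tau)$. So it suffices to prove \eqref{eq:mod} for $\Theta$, at each point $z\in\HH$ and for each generator. This is the known transformation law of the Kudla--Millson theta form, and the classical argument for theta series with harmonic coefficients proves it as follows.

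The case of $n(b)$ is immediate. For $J$, let $w_1,w_2,w_3$ be any orthonormal basis of $z^\perp=T_z\HH$ with respect to $(\ ,\ )$, and let $w_4=z/\sqrt2$. Use the coordinates $x_k=((X_1,w_k),(X_2,w_k))\in\R^2$ on $V_\R^2$. Their Lebesgue measure is self-dual for $\langle\ ,\ \rangle$ and gives $L^2$ covolume $|D_L|$. With $g_\tau(x)=e^{\pi i\tau[x]}$, the value of $q^{Q(X)}u_X^*\omega_v$ on $(w_1,w_2)$ is
\[
 \Phi_\tau(X)=\det(v)^{1/2}\det(x_1,x_2)\,g_\tau(x_1)\,g_\tau(x_2)\,g_\tau(x_3)\,\overline{g_\tau(x_4)} .
\]
Put $\tau'=-\tau^{-1}$. The Fourier transform of $g_\tau$ is $\delta^{-1}g_{\tau'}$, where $\delta^2=\det(\tau/i)=-\det\tau$. By differentiation, the transform of $x\,g_\tau(x)$ is $\delta^{-1}x\tau^{-1}g_{\tau'}(x)$. Since $\det(x_1,x_2)$ is bilinear and $\det\im\tau'=|\det\tau|^{-2}\det v$, the transform of $\Phi_\tau$ with kernel $e(-\langle X,Y\rangle)$ is
\[
 \widehat\Phi_\tau=|\det\tau|\,\det(\tau)^{-1}\delta^{-3}\bar\delta^{-1}\,\Phi_{\tau'}=-\det(\tau)^{-2}\,\Phi_{\tau'} .
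\]
Poisson summation now gives
\[
 \sum_{X\in\mu+L^2}\Phi_{\tau'}(X)=-\frac{\det(\tau)^2}{|D_L|}\sum_{Y\in(L^\#)^2}e(-\langle\mu,Y\rangle)\,\Phi_\tau(Y),
\]
which is \eqref{eq:mod} for $J$. \qed

\subsection{Proof of Theorem \ref{thm:bound}}

Choose an orthogonal basis of $V$ whose $\Z$-span $\Lambda$ is so fine that $\phi$ is supported on $\Lambda^2$. In these coordinates $d\cdot Q=Q_0(x_1,x_2,x_3)-mx_4^2$, where $d,m$ are positive integers and $Q_0$ is integral and positive definite. By Corollary~\ref{cor:main},
\[
 |\iota(T,\phi;s)|\ll\inf_{a\in\GL_2^+(\R)}e^{2\pi\tr(\tp{a}Ta)}\sum_{X\in\Lambda^2,\ Q(X)=T}e^{-\kappa\nm{Xa}^2}.
\]
The right-hand side depends only on the $\SL_2(\Z)$-class of $T$. In estimating it we may therefore assume that $T$ is reduced, so that its diagonal entries satisfy $t_1t_2\le\frac43\det T$. We may also assume that the sum is nonempty, so that $t_j\ge1/d$. Taking $a=\operatorname{diag}(t_1^{-1/2},t_2^{-1/2})$ gives
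\begin{equation}\label{eq:lattice}
 |\iota(T,\phi;s)|\ll\sum_{B=1}^\infty e^{-\kappa(B-1)^2}\mathcal N(B),
\end{equation}
where $\mathcal N(B)$ counts the $X\in\Lambda^2$ with $Q(X)=T$ and $\nm{X_j}\le B\sqrt{t_j}$ for $j=1,2$. Three coordinates of $X_j$ determine the fourth up to sign, so $\mathcal N(B)\ll B^6(t_1t_2)^{3/2}$. This already proves $|\iota(T,\phi;s)|\ll\det(T)^{3/2}$, and hence the bound of \cite{Chr1}.

For the exponent $\frac12+\varepsilon$ we use the following estimate, which goes back to Venkov and Pall and is proved in \cite[Proposition~3.4]{ELMV}. Let $Q_0$ be a nondegenerate integral ternary form. Consider a nondegenerate integral binary form with coefficients at most $H$ in absolute value, and let $k^2$ be the largest square dividing all three of them. Then the binary form has $O_{Q_0,\varepsilon}(kH^\varepsilon)$ representations by $Q_0$ modulo $\SO_{Q_0}(\Z)$. In our case this group is finite.

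Fix the last coordinates $b=(b_1,b_2)$ of $X_1$ and $X_2$, so that $b_j\ll B\sqrt{t_j}$. The other coordinates give a representation by $Q_0$ of the positive definite form with matrix $dT+m\tp{b}b$. Its diagonal entries are $A_j=dt_j+mb_j^2$, and all its coefficients are $\ll H:=B^2t_1t_2$. Hence
\[
 \mathcal N(B)\ll H^\varepsilon\sum_{b_1\ll B\sqrt{t_1}}\ \sum_{k^2\mid A_1}k\cdot\#\{b_2\ll B\sqrt{t_2}:k^2\mid A_2\}.
\]
If $b_2$ and $b_2'$ both belong to the last set, then $k^2$ divides $(mb_2-mb_2')(mb_2+mb_2')$. So $mb_2\equiv\pm mb_2'$ modulo each prime power dividing $k$, and $mb_2$ lies in $O(k^\varepsilon)$ classes modulo $k$. If the set is nonempty, then also $k\le\sqrt{A_2}\ll B\sqrt{t_2}$. It therefore has $O(k^\varepsilon B\sqrt{t_2}/k)$ elements. Each $b_1$ admits $O(H^\varepsilon)$ values of $k$, by the divisor bound. Thus $\mathcal N(B)\ll H^{3\varepsilon}B^2\sqrt{t_1t_2}$, and \eqref{eq:lattice} completes the proof. \qed

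%--------------------------------------------------------
\begin{thebibliography}{99}

\bibitem{ABMP} S.~Alexandrov, S.~Banerjee, J.~Manschot and B.~Pioline, \emph{Indefinite theta series and generalized error functions}, Selecta Math. (N.S.) \textbf{24} (2018); arXiv:1606.05495.

\bibitem{Bra} R.~Branchereau, \emph{The Kudla--Millson form via the Mathai--Quillen formalism}, Canad. J. Math. \textbf{76} (2024).

\bibitem{BFIL} J.~H.~Bruinier, J.~Funke, \"O.~Imamo\u{g}lu and Y.~Li, \emph{Modularity of generating series of winding numbers}, Res. Math. Sci. \textbf{5} (2018); arXiv:1711.08907.

\bibitem{Chr1} M.~B.~Christensen, \emph{Linking numbers and non-holomorphic Siegel modular forms}, arXiv:2410.17231.

\bibitem{Chr2} M.~B.~Christensen, \emph{Linking numbers and special differential characters in arithmetic hyperbolic manifolds}, arXiv:2610.18503.

\bibitem{ELMV} M.~Einsiedler, E.~Lindenstrauss, Ph.~Michel and A.~Venkatesh, \emph{The distribution of closed geodesics on the modular surface, and Duke's theorem}, Enseign. Math. (2) \textbf{58} (2012), 249--313; arXiv:1109.0413.

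\bibitem{Fed} H.~Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{FK} J.~Funke and S.~Kudla, \emph{The case of an $N$-gon}, arXiv:2109.10979.

\bibitem{GP} V.~Guillemin and A.~Pollack, \emph{Differential topology}, Prentice-Hall, 1974.

\bibitem{Kud} S.~Kudla, \emph{Theta integrals and generalized error functions}, Manuscripta Math. \textbf{155} (2018); arXiv:1608.03534.

\bibitem{KM} S.~Kudla and J.~Millson, \emph{Intersection numbers of cycles on locally symmetric spaces and Fourier coefficients of holomorphic modular forms in several complex variables}, Publ. Math. IH\'ES \textbf{71} (1990), 121--172.

\bibitem{MQ} V.~Mathai and D.~Quillen, \emph{Superconnections, Thom classes, and equivariant differential forms}, Topology \textbf{25} (1986), 85--110.

\bibitem{Roe} C.~Roehrig, \emph{Siegel theta series for quadratic forms of signature $(m-1,1)$}, Ramanujan J. (2023).

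\bibitem{WR} M.~Westerholt-Raum, \emph{Indefinite theta series on cones}, arXiv:1608.08874.

\bibitem{Zwe} S.~Zwegers, \emph{Mock theta functions}, PhD thesis, Utrecht University, 2002.

\end{thebibliography}

\end{document}
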